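\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\sF}{\mathcal F}
\newcommand{\sS}{\mathcal S}
\newcommand{\sK}{\mathcal K}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sE}{\mathcal E}
\newcommand{\sA}{\mathcal A}
\newcommand{\NN}{\mathsf N}
\newcommand{\hX}{\hat X}
\newcommand{\Ly}{\mathbf{Ly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
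\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tv}{tv}

\title[Quadratic BSDE systems and general Markov processes]{Markovian
quadratic BSDE systems driven by general Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xing and \v Zitkovi\'c proved a uniform H\"older estimate, and from it global
existence, for Markovian quadratic BSDE systems with a Lyapunov function.
Their forward process is a uniformly elliptic diffusion with Lipschitz
coefficients. We replace it by a strong Markov process on a Polish space, which
may be degenerate, infinite-dimensional or discontinuous. The solutions are
equicontinuous exactly when this process is strong Feller, and they inherit
scale-invariant H\"older estimates from the linear equation with no loss in the
exponent. Markovian solutions exist for Borel terminal conditions as soon as
the transition probabilities are dominated. We also show that, for generators
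depending on $y$, a single Lyapunov function does not suffice.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Quadratic BSDE systems}
A backward stochastic differential equation (BSDE) asks for adapted processes
$(Y,Z)$ such that
\[
 Y_u=\xi+\int_u^T f(s,Y_s,Z_s)\,ds-\int_u^T Z_s\,dW_s .
\]
Lipschitz generators $f$ were handled in \cite{PP}, and scalar equations with
quadratic growth in $Z$ in \cite{Kob}. When $Y$ has $N>1$ components and $f$ is
quadratic, solutions may fail to exist \cite{FdR}. Positive results assume
small data \cite{Tev} or some structure; see \cite{HT,HR,JZ} and, for recent
work, \cite{FHT,Wang}.

The Markovian case, in which the data are functions of a forward process $X$,
was treated by Xing and \v Zitkovi\'c \cite{XZ}, building on \cite{Str81,BF}.
Their main result \cite[Theorem 2.5]{XZ} says that a local bound and a Lyapunov
function for $f$ give a local H\"older estimate for the solution. Existence
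follows by approximation. The process $X$ is a uniformly elliptic diffusion
with Lipschitz coefficients. The proof depends on this through two-sided
Gaussian bounds, a Poincar\'e inequality and a lemma of Struwe.

Jackson \cite{Jac} made the estimate independent of the regularity of the
diffusion matrix. He uses the Krylov--Safonov theory, keeps uniform
ellipticity, and works under the more special Bensoussan--Frehse condition. For
degenerate, nonlocal or infinite-dimensional dynamics, the regularity results
known to us concern scalar equations \cite{CD,Mas}, small solutions
\cite{CaD,BDS}, or harmonic maps into convex targets \cite{Pic}.

\subsection{Contributions: the main results}
We determine what the theorem of \cite{XZ} requires of the forward process.
Let $X$ be a strong Markov process on a Polish space. The noise may consist of
countably many Brownian motions and a Poisson random measure.
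\begin{enumerate}
\item If $X$ is strong Feller, then locally bounded solutions of systems with
Lyapunov functions are equicontinuous. Under martingale representation the
converse holds too (Theorem \ref{thm:equi}).
\item A scale-invariant H\"older estimate for the harmonic functions of $X$
passes to these systems with the exponent of the linear theory (Theorem
\ref{thm:holder}). The constant does not depend on $N$.
\item If the transition probabilities of $X$ are dominated and martingale
representation holds, then Markovian solutions exist for Borel terminal
conditions (Theorems \ref{thm:exist} and \ref{thm:suff}). For regular data they
are unique, also among non-Markovian solutions (Theorem \ref{thm:unique}).
\end{enumerate}
The smoothing hypotheses in (1) and (2) are the linear cases of the
conclusions, so they cannot be weakened. We do not claim that domination is
necessary in (3). No continuity of the solution is assumed in advance.

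The method is hole-filling, which goes back to \cite{Wid} and is also the
method of \cite{Str81,BF,XZ}. Here it is carried out on the probability space.
The Lyapunov functions bound the energy of $Y$ by a conditional variance, and
the law of total variance replaces the Poincar\'e inequality and Struwe's
lemma. The only remaining term is a mixing coefficient of $X$. The exact
exponent then comes from a Campanato-type comparison with harmonic
replacements. Convex functions and couplings were used to transfer regularity
to harmonic maps in \cite{Ken,Pic}. A domination condition was used for BSDEs
of linear growth in \cite{HLP}.

\subsection{Contributions: the Lyapunov condition and examples}
We use one Lyapunov function for each point of the range of the solution. The
proof in \cite{XZ} uses the same thing, in the form of translates of one
function. The statement there, however, asks for a single function. For
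generators that depend on $y$ this is not enough, even when $X$ is a
one-dimensional Brownian motion (Proposition \ref{pro:counter}).

The examples include diffusions with measurable coefficients, H\"ormander
diffusions, L\'evy processes, the stochastic heat equation, and systems with
quadratic-exponential growth in the jumps.

\subsection{Structure of the paper}
Section \ref{sec:main} states the results and Section \ref{sec:ex} gives the
examples. The uniform estimates are proved in Section \ref{sec:est}, and
everything else in Section \ref{sec:add}.

\subsection{Notation and conventions}
Euclidean and Hilbert norms are written $|\cdot|$, and $\|\cdot\|$ is the
supremum norm. We put $\EE_\sigma=\EE[\,\cdot\,|\sF_\sigma]$ and
$\Var_\sigma(\xi)=\EE_\sigma|\xi-\EE_\sigma\xi|^2$. The constant $C$ may change
from line to line. Functions defined through exit times are universally
measurable, and we treat them as we treat Borel functions. Statement numbers in
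\cite{XZ} refer to the arXiv version.

\section{Main results}\label{sec:main}

\subsection{The setup and key concepts}

\subsubsection{The driving process}
Let $S$ be a Polish space and $E=[0,T]\times S$. Points of $E$ are always
written $p=(t,x)$ and $q=(t',x')$. For each $p$ we are given a probability
space with measure $\PP^p$ and a filtration $(\sF_u)_{u\in[t,T]}$ satisfying
the usual conditions. It carries
\begin{itemize}
\item a c\`adl\`ag adapted $S$-valued process $X$ with $X_t=x$;
\item independent Brownian motions $W=(W^i)_{i\in I}$, with $I$ at most
countable;
\item a Poisson random measure $\pi$ with compensator $du\,\nu(de)$, where
$\nu$ is a $\sigma$-finite measure on a Polish space.
\end{itemize}
Either noise may be absent. Put $\hX_u=(u,X_u)$. We assume that the law of
$(X,W,\pi)$ is Borel in $p$, and that the strong Markov property holds: given
$\sF_\sigma$, the path of $X$ and the increments of $(W,\pi)$ after a stopping
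time $\sigma$ have the law prescribed by $\PP^{\hX_\sigma}$.

Let $\HH=\ell^2(I)\oplus L^2(\nu)$ and $\NN=(W,\pi-du\,\nu)$. We write
$z=(z^c,z^d)$ for $z\in\HH^N$ and call $z^d$ the \emph{jump part}. Some
statements use the representation property
\begin{itemize}
\item[(R)] under each $\PP^p$, every square-integrable martingale is a constant
plus a stochastic integral $\int Z\,d\NN$.
\end{itemize}
It holds for strong solutions of stochastic differential equations, in the
filtration of the noise.

For $t\le s$ put $P_s\vp(p)=\EE^p[\vp(\hX_s)]$. Functions on $S$ are regarded
as functions on $E$. We say that $X$ is
\begin{itemize}
\item \textbf{strong Feller} if $P_s\vp$ is continuous on $[0,s)\times S$ for
every $s\in(0,T]$ and every bounded Borel $\vp$;
\item \textbf{dominated} if there is a probability kernel $\mu_s(dx)$,
$s\in(0,T]$, such that $\PP^p(X_s\in\cdot)\ll\mu_s$ whenever $t<s$.
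\end{itemize}
A strong Feller process is dominated. Indeed, take a dense sequence
$p_i=(t_i,x_i)$ with $t_1=0$, and normalize
$\sum_{t_i<s}2^{-i}\PP^{p_i}(X_s\in\cdot)$.

For open $O\subset E$ let $\tau_O=\inf\{u\ge t:\hX_u\notin O\}$, with
$\inf\emptyset=\infty$. By $O^*$ we mean a Borel set that contains $O$ and,
for each starting point in $O$, almost surely contains $\hX_{\tau_O}$ on
$\{\tau_O\le T\}$. One can always take $O^*=E$, and for continuous $X$ one can
take the closure of $O$.

\subsubsection{Markovian solutions}
Let $f:E\times\R^N\times\HH^N\to\R^N$ and $g:S\to\R^N$ be Borel. We study the
system
\begin{equation}\label{eq:bsde}
 dY_u=-f(\hX_u,Y_u,Z_u)\,du+Z_u\,d\NN_u,\qquad Y_T=g(X_T).
\end{equation}
A solution has c\`adl\`ag $Y$, predictable $Z$, and
$\int(|Z|^2+|f|)\,du<\infty$ almost surely.

\begin{definition}
A pair of Borel maps $v:E\to\R^N$, $w:E\to\HH^N$ is a \textbf{Markovian
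solution} if, under every $\PP^p$, the process $Y=v(\hX)$ and the predictable
version $Z$ of $w(\hX)$ solve \eqref{eq:bsde} on $[t,T]$.
\end{definition}

\subsubsection{Lyapunov functions}
For $h\in C^2(\R^N)$ and $z$ with bounded jump part, put
\[
 \sQ h(y,z)=\tfrac12\sum_{i,j}D_{ij}h(y)\langle z^{c,i},z^{c,j}\rangle
 +\int\big(h(y+z^d)-h(y)-Dh(y)z^d\big)\,d\nu .
\]
Let $K\subset\R^N$ be compact, and set $c=\max(1,\operatorname{diam}K)$. A pair
$(y,z)$ is \emph{admissible} if $y\in K$ and $y+z^d\in K$ $\nu$-a.e.

\begin{definition}\label{def:Ly}
Let $O\subset E$ be open, $\Lambda\ge1$, and $k\ge0$ a Borel function on $E$.
We write $f\in\Ly(O,K,\Lambda,k)$ if there are \textbf{Lyapunov functions}
$h_a\in C^2(\R^N)$, $a\in K$, such that
\begin{gather}
 |f(p,y,z)|\le\Lambda\big(|z|^2+k(p)\big),\label{eq:growth}\\
 0\le h_a(y)\le\Lambda|y-a|^2,\qquad
 \sQ h_a(y,z)-Dh_a(y)f(p,y,z)\ge|z|^2-k(p)\label{eq:lyap}
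\end{gather}
for all $a\in K$, all $p\in O$ and all admissible $(y,z)$.

The class $\sS(O,K,\Lambda,k)$ of \textbf{local solutions} consists of the
Borel maps $v:E\to K$ with the following property. For some
$f\in\Ly(O,K,\Lambda,k)$ and every $p\in O$, the process $Y=v(\hX)$ satisfies
the differential equation in \eqref{eq:bsde} on $[t,T\wedge\tau_O]$ under
$\PP^p$, with some $Z$.
\end{definition}

If $(v,w)$ is a Markovian solution with $f\in\Ly(O,K,\Lambda,k)$ and
$v(O^*)\subset K$, then $v$ becomes a local solution once it is redefined as a
constant in $K$ off $O^*$.

\begin{remark}\label{rem:shift}
In \cite[Definition 2.3]{XZ} there are no jumps, and there is one function
$h\ge0$ with $h(0)=0$ and $Dh(0)=0$. The proof of \cite[Lemma 4.1]{XZ} applies
the Lyapunov inequality to the translates $h(\cdot-a)$. This is justified when
$f$ does not depend on $y$, and also under the Bensoussan--Frehse condition.
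In those cases $h_a=Ch(\cdot-a)$ satisfies \eqref{eq:lyap}. Our $z$ is their
$z\sigma$.
\end{remark}

\subsection{Uniform estimates}
For $q\in O$ and $t'\le s\le T$ put
\[
 \kappa(q,s)=\EE^q\int_{t'}^{s\wedge\tau_O}k(\hX_u)\,du+\PP^q(\tau_O\le s).
\]
A family $\sK$ of functions $k$ is \textbf{of Kato type at $p\in O$} if
$\sup_{k\in\sK}\kappa(q,s)\to0$ as $(q,s)\to(p,t)$. This is automatic when
$O=E$ and $\sK$ is uniformly bounded.

\begin{theorem}[Equicontinuity]\label{thm:equi}
Suppose that $X$ is strong Feller and that $\sK$ is of Kato type at $p\in O$.
\begin{enumerate}
\item If $t<T$, then $\bigcup_{k\in\sK}\sS(O,K,\Lambda,k)$ is equicontinuous at
$p$. The modulus depends on $K$ only through $c$, and not on $N$.
\item If $t=T$, the same holds for any subfamily whose terminal values
$v(T,\cdot)$ are equicontinuous at $x$, provided that $X_T\to x$ in
$\PP^q$-probability as $q\to p$.
\end{enumerate}
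Conversely, suppose that \textup{(R)} holds and $X$ is not strong Feller. Then
(1) fails, already for $O=E$, $N=1$, constant $k$, $g=0$ and a bounded
generator $f=F(p)$.
\end{theorem}

For the quantitative version, let $\rho$ be a metric for the topology of $E$
such that $|t-t'|\le\rho(p,q)^2$. Fix $p\in E$ and let $B_r$ be the open
$\rho$-ball of radius $r$ about $p$. If $r^2\le T-t$, the process leaves $B_r$
by time $t+r^2$, and we put $H_r\vp(q)=\EE^q[\vp(\hX_{\tau_{B_r}})]$.

\begin{theorem}[H\"older estimate]\label{thm:holder}
Let $R>0$, $O=B_R$, $v\in\sS(O,K,\Lambda,k)$ and $g=v(T,\cdot)$. Let
$A,\alpha,\beta,\gamma,\delta>0$ satisfy
\[
 \beta\le\min(\alpha,\gamma),\qquad\beta<\max(\alpha,\gamma),\qquad\beta<\delta.
\]
Suppose that the following hold for $0<r\le r'\le R$ and $q\in O$.
\begin{enumerate}
\item[(H1)] (Linear estimate) If $r^2\le T-t$, $q\in B_r$ and $\vp:E\to[0,1]$
is Borel, then
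\[|H_r\vp(q)-H_r\vp(p)|\le A(\rho(p,q)/r)^\alpha.\]
\item[(H2)] (Tails) $\PP^q\big(\sup_{t'\le u\le(t'+r^2)\wedge T}
\rho(\hX_u,q)\ge r'\big)\le A(r/r')^\delta$.
\item[(H3)] (Source) $\EE^q\int_{t'}^{(t'+r^2)\wedge T\wedge\tau_O}
k(\hX_u)\,du\le A(r/R)^\gamma$.
\item[(H4)] (Terminal condition) If $(T,x_1),(T,x_2)\in O$, then
\[|g(x_1)-g(x_2)|\le A\big(\rho((T,x_1),(T,x_2))/R\big)^\beta.\]
\end{enumerate}
Then
\[
 |v(q)-v(p)|\le C\,\big(\rho(p,q)/R\big)^\beta\qquad\text{for all }q\in O,
\]
where $C$ depends only on $c,\Lambda,A,\alpha,\beta,\gamma,\delta$.
\end{theorem}

Condition (H4) is empty if $O$ does not meet $\{T\}\times S$. When
$\gamma,\delta>\alpha$ one may take $\beta=\alpha$, and for $f=0$ the
conclusion is then (H1) itself.

The next result shows that the family $(h_a)$ cannot be replaced by one
function.

\begin{proposition}\label{pro:counter}
Let $X$ be a one-dimensional Brownian motion and $N=3$. There are continuous
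generators $f^m$ and smooth, uniformly bounded Markovian solutions $v^m$ such
that
\begin{enumerate}
\item $|f^m|\le C|z|^2$, and $h(y)=|y|^2$ satisfies
$\sQ h-Dh\,f^m\ge|z|^2$ everywhere;
\item the terminal values $g^m$ are bounded in $C^1([-n,n])$ for each $n$;
\item $\{v^m\}$ is not equicontinuous at $(T/2,0)$.
\end{enumerate}
\end{proposition}

So, for generators depending on $y$, the hypothesis of \cite[Theorem 2.5]{XZ}
has to be read as in Remark \ref{rem:shift}. Loss of regularity under such a
one-sided condition is a known phenomenon for diagonal systems
\cite{Ive,Str84}. Our example is a travelling wave in one space dimension.

\subsection{Existence and uniqueness}
We say that $z^m\to z$ \emph{boundedly} if $z^m\to z$ in $\HH^N$ and the jump
parts are uniformly bounded. Let $O_1\subset O_2\subset\cdots$ be open sets
with union $E$.

\begin{theorem}[Existence by approximation]\label{thm:exist}
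Suppose that $X$ is dominated and that \textup{(R)} holds. Let $(v^m,w^m)$ be
Markovian solutions with data $(f^m,g^m)$. Assume that $g^m\to g$ pointwise,
and that $f^m(p,y^m,z^m)\to f(p,y,z)$ whenever $y^m\to y$ and $z^m\to z$
boundedly. Assume also that for each $n$ there are $K_n$, $\Lambda_n$ and
$\{k^m_n\}_m$ such that
\begin{enumerate}
\item $v^m(O_n^*)\subset K_n$ and $f^m\in\Ly(O_n,K_n,\Lambda_n,k^m_n)$ for all
$m$;
\item for each $p\in O_n$, the family $\{k^m_n(\hX)\}_m$ is uniformly
integrable on $[t,T\wedge\tau_{O_n}]$ with respect to $du\otimes d\PP^p$.
\end{enumerate}
Then \eqref{eq:bsde} has a Markovian solution $(v,w)$, and $v$ is the pointwise
limit of a subsequence of $\{v^m\}$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $f\in\Ly(E,K,\Lambda,k)$ with $k$ bounded. Suppose that, for admissible
pairs,
\[
 |f(p,y,z)-f(p,y',z')|\le L(1+|z|+|z'|)|z-z'|+L(1+|z|^2+|z'|^2)|y-y'| .
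\]
Let $(v,w)$ be a Markovian solution with values $v(E)\subset K$ such that
\begin{equation}\label{eq:U}
 \lim_{\iota\downarrow0}\ \sup\big\{\EE^q|v(\hX_s)-v(q)|^2:\
 q\in E,\ t'\le s\le(t'+\iota)\wedge T\big\}=0 .
\end{equation}
Then, under each $\PP^p$, every $K$-valued solution of \eqref{eq:bsde},
Markovian or not, coincides with $v(\hX)$.
\end{theorem}

Condition \eqref{eq:U} follows from Theorem \ref{thm:holder} when (H1)--(H4)
hold at every point with common constants and a common $R$. It also holds in
Proposition \ref{pro:hor} below when $g$ is H\"older continuous.

\subsection{A sufficient condition for existence}

\begin{theorem}\label{thm:suff}
Suppose that $X$ is dominated and that \textup{(R)} holds. Let $g$ be Borel,
and let $f$ be continuous in $(y,z)$ with respect to bounded convergence.
Assume the following.
\begin{enumerate}
\item (A priori bound) There are a convex $\phi\in C^2(\R^N)$, with $\phi\ge1$
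and $\phi(y)\to\infty$ as $|y|\to\infty$, and a nonnegative $l\in L^1[0,T]$
such that
\[
 \sQ\phi(y,z)-D\phi(y)f(p,y,z)\ge-l(t)\phi(y)
\]
for all $p$, $y$ and all $z$ with bounded jump part. Moreover,
$p\mapsto\EE^p[\phi(g(X_T))]$ is bounded on each $O_n^*$.
\item (Convex Lyapunov functions) For each $n$ and each closed ball $K$, we
have $f\in\Ly(O_n,K,\Lambda,k)$ with convex $h_a$, for some $\Lambda$ and some
$k$ such that $\EE^p\int_t^{T\wedge\tau_{O_n}}k(\hX_u)\,du<\infty$ for
$p\in O_n$.
\end{enumerate}
Then \eqref{eq:bsde} has a Markovian solution, and $v$ is bounded on each
$O_n^*$.
\end{theorem}

\begin{remark}
The Lyapunov function built in \cite[Proposition 2.11]{XZ} under the
Bensoussan--Frehse condition is convex. Condition (AB) of \cite{XZ} gives the
inequality in (1), with $\phi$ a sum of exponentials. Theorem \ref{thm:suff}
therefore extends the existence statement of \cite[Theorem 2.14]{XZ} under
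these two conditions to Borel $g$ and to dominated processes satisfying (R).
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Uniformly elliptic diffusions}
Let $dX=b\,du+\sigma\,dW$ in $\R^d$, with bounded Borel coefficients and
uniformly elliptic $\sigma\sigma^\top$. Take
$\rho=\max(|t-t'|^{1/2},|x-x'|)$ and $R\le1$. Then (H2) holds for every
$\delta$.

For any strong Markov family of solutions, (H1) holds for some $\alpha>0$ by
the Krylov--Safonov estimate \cite{KS}. So Theorem \ref{thm:holder} applies,
with bounded $k$, to every generator with Lyapunov functions, and the
coefficients need no regularity.

Now let the coefficients be Lipschitz in $x$, as in \cite{XZ}. Interior
$W^{2,1}_r$ estimates \cite{Kry} give (H1) with $\alpha=1$. The Gaussian upper
bound gives (H3) with $\gamma=2-(d+2)/r$ for $k\in L^r$, $r>1+d/2$. We recover
\cite[Theorem 2.5]{XZ}, read as in Remark \ref{rem:shift}, without its a priori
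continuity assumption. For $g\in C^{\alpha_0}$ with $\alpha_0\le1$, the
exponent is
\[
 \beta=\min\big(\alpha_0,\ 2-(d+2)/r\big)
\]
up to the terminal time. If both numbers equal $1$, any $\beta<1$ is allowed.

\subsection{Hypoelliptic diffusions}
Let $dX=V_0(X)\,du+\sum_{i=1}^dV_i(X)\circ dW^i$ on $S=\R^n$, with
$V_i\in C_b^\infty$. Give $V_0$ weight $2$ and the other fields weight $1$.
Assume that $V_1,\dots,V_d$ and the iterated brackets of $V_0,\dots,V_d$ of
weight at most $\ell$ span $\R^n$, uniformly in $x$. By the Kusuoka--Stroock
bounds (see \cite{Kus,CD}), for $1\le i\le d$ and $t<s$,
\begin{equation}\label{eq:KS}
 \|V_iP_s\vp(t,\cdot)\|\le C(s-t)^{-1/2}\|\vp\|,\qquad
 \|D_xP_s\vp(t,\cdot)\|\le C(s-t)^{-\ell/2}\|\vp\| .
\end{equation}
Hence $X$ is strong Feller, and Theorems \ref{thm:equi}, \ref{thm:exist} and
\ref{thm:suff} apply. The second bound in \eqref{eq:KS} is not scale invariant,
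but we still obtain H\"older continuity.

\begin{proposition}\label{pro:hor}
Let $v\in\sS(E,K,\Lambda,k)$ with $k$ bounded. If $t\le t'$, $t<T$ and
$D=|x-x'|+|t-t'|^{1/2}\le1$, then
\[
 |v(q)-v(p)|\le C(T-t)^{-1/2}D^{1/(\ell+1)} .
\]
If $v(T,\cdot)$ is H\"older continuous, then $v$ is H\"older continuous on $E$.
\end{proposition}

\subsection{L\'evy processes and infinite dimensions}
Let $X$ be a L\'evy process in $\R^d$. It satisfies (R), and it is strong
Feller if and only if its nonzero-time increments have densities \cite{Haw}.
This condition is therefore necessary and sufficient for the equicontinuity in
Theorem \ref{thm:equi}.

For the isotropic stable process of index $\lambda\in(0,2)$, take
$\rho=\max(|t-t'|^{1/2},|x-x'|^{\lambda/2})$. Then (H2) holds with $\delta=2$,
and (H1) holds for some $\alpha>0$ by the parabolic H\"older estimate of
\cite{CK}.

The stochastic heat equation on $S=L^2(0,1)$, with space-time white noise, is
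strong Feller \cite{DZ} and satisfies (R). So Theorems \ref{thm:equi},
\ref{thm:exist} and \ref{thm:suff} apply to it as well.

\subsection{Quadratic-exponential systems}
Vectors $b_1,\dots,b_M$ \emph{positively span} $\R^N$ if every vector is a
nonnegative combination of them. The next condition is a version with jumps of
condition (AB) of \cite{XZ}. The exponential test functions in its proof are
standard; compare \cite{XZ,JZ}.

\begin{proposition}\label{pro:AB}
Let $X$ be dominated and satisfy \textup{(R)}. Let $f$ be continuous as in
Theorem \ref{thm:suff}. Suppose that, for a positively spanning set $\{b_i\}$,
a constant $l\ge0$ and all $z$ with bounded jump part,
\[
 b_i^\top f(p,y,z)\le l+\tfrac12|b_i^\top z^c|^2
 +\int\big(e^{b_i^\top z^d}-1-b_i^\top z^d\big)\,d\nu,\qquad i=1,\dots,M .
\]
Then \eqref{eq:bsde} has a bounded Markovian solution for every bounded Borel
$g$. If $X$ is strong Feller, then $v$ is continuous on $[0,T)\times S$.
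\end{proposition}

\section{Proofs of Theorems \ref{thm:equi} and \ref{thm:holder}}\label{sec:est}
Until Section \ref{sse:holder}, the constants $C$ and $\theta$ depend only on
$c$ and $\Lambda$.

\subsection{A testing lemma}
Let $f\in\Ly(O,K,\Lambda,k)$ and $p\in O$. Let $(Y,Z)$ satisfy the differential
equation in \eqref{eq:bsde} under $\PP^p$ up to a stopping time
$\bar\tau\le T\wedge\tau_O$. Assume that $Y\in K$ on $[t,\bar\tau]$ and that
$\EE\int_t^{\bar\tau}k\,du<\infty$. We do not assume that $Y$ is a function of
$\hX$.

The predictable set $\{(u,e):u\le\bar\tau,\ Y_{u-}+Z^d_u(e)\notin K\}$ is not
charged by $\pi$, and hence not by its compensator. So $(Y_u,Z_u)$ is
admissible for $du\otimes d\PP$-a.e.\ $u\le\bar\tau$. For stopping times
$\sigma\le\tau\le\bar\tau$ write
\[
 \sE=\int_\sigma^\tau|Z_u|^2\,du,\qquad \sA=\int_\sigma^\tau k(\hX_u)\,du .
\]

\begin{lemma}\label{lem:test}
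For every $\sF_\sigma$-measurable $a$ with values in $K$,
\begin{align}
 \EE_\sigma\sE&\le\Lambda\,\EE_\sigma|Y_\tau-a|^2+\EE_\sigma\sA,\label{eq:t1}\\
 \EE_\sigma\sE&\le2\Lambda\Var_\sigma(Y_\tau)+\EE_\sigma\sA,\label{eq:t2}\\
 |Y_\sigma-\EE_\sigma Y_\tau|+\EE_\sigma|Y_\tau-Y_\sigma|^2
 &\le C\,\EE_\sigma[\sE+\sA].\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Let $a$ be constant. By It\^o's formula and \eqref{eq:lyap}, the bounded
process $h_a(Y)$ has drift at least $|Z|^2-k$. Localizing gives
$\EE_\sigma\sE\le\EE_\sigma h_a(Y_\tau)+\EE_\sigma\sA$, and hence
\eqref{eq:t1}. A random $a$ is a uniform limit of simple ones.

For \eqref{eq:t2}, take the infimum in \eqref{eq:t1} over a countable dense
subset of $K$. It equals
$\Var_\sigma(Y_\tau)+\operatorname{dist}(\EE_\sigma Y_\tau,K)^2$, and the
distance is at most $|Y_\tau-\EE_\sigma Y_\tau|$ almost surely.

Since $Z$ is square integrable,
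$Y_\sigma-\EE_\sigma Y_\tau=\EE_\sigma\int_\sigma^\tau f\,du$ and
\[
 \EE_\sigma|Y_\tau-Y_\sigma|^2
 =\EE_\sigma\sE-2\EE_\sigma\int_\sigma^\tau(Y_u-Y_\sigma)\cdot f\,du .
\]
Now \eqref{eq:growth} gives \eqref{eq:t3}.
\end{proof}

\subsection{Hole-filling}

\begin{lemma}\label{lem:hole}
There is $\theta<1$ such that, for stopping times
$\sigma\le\tau_J\le\dots\le\tau_0\le\bar\tau$,
\[
 \EE\int_\sigma^{\tau_J}|Z|^2\,du\le C\Big(\theta^J+\max_{j<J}\eta_j
 +\EE\int_\sigma^{\tau_0}k\,du\Big),\qquad
 \eta_j=\EE\big|\EE_{\tau_{j+1}}Y_{\tau_j}-\EE_\sigma Y_{\tau_j}\big|^2 .
\]
\end{lemma}

\begin{proof}
Put $e_j=\EE\int_\sigma^{\tau_j}|Z|^2\,du$ and
$\bar\kappa=\EE\int_\sigma^{\tau_0}k\,du$. By the law of total variance and
\eqref{eq:t3},
\[
 \EE\Var_\sigma(Y_{\tau_j})=\EE\Var_{\tau_{j+1}}(Y_{\tau_j})+\eta_j
 \le\EE|Y_{\tau_j}-Y_{\tau_{j+1}}|^2+\eta_j
 \le C(e_j-e_{j+1}+\bar\kappa)+\eta_j .
\]
With \eqref{eq:t2} this gives $e_j\le C_0(e_j-e_{j+1}+\eta_j+\bar\kappa)$ for
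some $C_0>1$. Equivalently,
\[
 e_{j+1}\le\theta e_j+\eta_j+\bar\kappa,\qquad\theta=1-1/C_0 .
\]
Iterate, and use the bound $e_0\le\Lambda c^2+\bar\kappa$ from \eqref{eq:t1}.
\end{proof}

Now let $v\in\sS(O,K,\Lambda,k)$. Define
\[
 e(q,s)=\EE^q\int_{t'}^{s\wedge\tau_O}|Z|^2\,du,\qquad
 \tv_s(p,q)=\sup_B|\PP^p(X_s\in B)-\PP^q(X_s\in B)| .
\]

\begin{corollary}\label{cor:markov}
Let $p,q\in O$, $t\vee t'\le s\le T$ and $a\in K$. Then
\begin{align}
 |v(q)-P_sv(q)|&\le C\big(e(q,s)+\kappa(q,s)\big),\label{eq:m1}\\
 |v(q)-a|&\le C\big(\EE^q|v(\hX_s)-a|+\kappa(q,s)\big),\label{eq:m2}\\
 |v(q)-v(p)|&\le C\big((e(p,s)+\kappa(p,s))^{1/2}+\tv_s(p,q)+\kappa(q,s)\big).
 \label{eq:m3}
\end{align}
For $t<s_J<\dots<s_0\le T$,
\begin{equation}\label{eq:m4}
 e(p,s_J)\le C\Big(\theta^J+\max_{j<J}\Var^p\big(P_{s_j}v(\hX_{s_{j+1}})\big)
 +\kappa(p,s_0)\Big).
\end{equation}
The $j$-th variance here is at most $c^2\,\EE^p[\tv_{s_j}(p,\hX_{s_{j+1}})]$.
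\end{corollary}

\begin{proof}
We may assume that the $\kappa$-terms are finite. The variables
$Y_{s\wedge\tau_O}$ and $v(\hX_s)$ differ by at most
$c\one_{\{\tau_O\le s\}}$. So \eqref{eq:m1} follows from \eqref{eq:t3}, and
\eqref{eq:m2} follows from \eqref{eq:m1} and \eqref{eq:t1}.

For \eqref{eq:m3}, use \eqref{eq:m2} with $a=v(p)$. Replace $\EE^q$ by $\EE^p$,
at the cost of $c\tv_s(p,q)$, and then apply \eqref{eq:t3}.

Finally, \eqref{eq:m4} is Lemma \ref{lem:hole} with $\sigma=t$ and
$\tau_j=s_j\wedge\tau_O$, combined with the Markov property. The last claim
follows from $|P_sv(q)-P_sv(p)|\le c\tv_s(p,q)$.
\end{proof}

\subsection{Equicontinuity}
The following fact is classical \cite[Chapter IX]{DM}. We include its short
proof.

\begin{lemma}\label{lem:ultra}
If $X$ is strong Feller and $t<s$, then $\tv_s(p,q)\to0$ as $q\to p$.
\end{lemma}

\begin{proof}
Let $q_n\to p$, let $\vp_n:S\to[0,1]$ be Borel, and fix $s'\in(t,s)$. Along a
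subsequence, $\vp_n$ converges weakly$^*$ in $L^\infty(\mu_s)$. Then
$\psi_n=P_s\vp_n(s',\cdot)$ converges pointwise to some $\psi$. Put
$\chi_j=\sup_{n\ge j}|\psi_n-\psi|$, so that $\chi_j\downarrow0$. For large
$n\ge j$,
\[
 |P_s\vp_n(q_n)-P_s\vp_n(p)|\le|P_{s'}\psi(q_n)-P_{s'}\psi(p)|
 +P_{s'}\chi_j(q_n)+P_{s'}\chi_j(p).
\]
As $n\to\infty$ the right side tends to $2P_{s'}\chi_j(p)$, which tends to $0$
as $j\to\infty$. The sequences $q_n$ and $\vp_n$ were arbitrary, so the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Let $t<T$ and $\eps\in(0,1)$. Choose $J$ with $\theta^J\le\eps$. Choose $s_0>t$
such that $\kappa(q,s_0)\le\eps$ for all $k\in\sK$ and all $q$ near $p$. By
Lemma \ref{lem:ultra} and the right-continuity of paths,
$\EE^p[\tv_s(p,\hX_{s'})]\to0$ as $s'\downarrow t$, for each $s>t$. So we can
successively choose $s_0>s_1>\dots>s_J>t$ with
$\EE^p[\tv_{s_j}(p,\hX_{s_{j+1}})]\le\eps$. None of these choices depends on
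$v$.

By \eqref{eq:m4}, $e(p,s_J)\le C\eps$. By \eqref{eq:m3} and Lemma
\ref{lem:ultra}, $|v(q)-v(p)|\le C\sqrt\eps$ for all $q$ in a neighbourhood of
$p$ that does not depend on $v$. This proves (1). Part (2) is \eqref{eq:m2}
with $s=T$ and $a=v(p)$.

For the converse, let $P_s\vp$ be discontinuous at $p$, where $t<s$. Choose
$s'\in(t,s)$ and put
\[
 F(u,\cdot)=(s-s')^{-1}\one_{(s',s)}(u)\,P_s\vp(u,\cdot).
\]
By Lemma \ref{lem:linear} below, $v(q)=\EE^q\int_{t'}^TF(\hX_u)\,du$ is a
bounded Markovian solution with data $(F,0)$. The functions $h_a=|y-a|^2$ show
that $F\in\Ly(E,K,1,(2c+1)\|F\|)$. But $v=P_s\vp$ on $[0,s']\times S$, so $v$
is discontinuous at $p$.
\end{proof}

\subsection{The H\"older estimate}\label{sse:holder}

\begin{lemma}\label{lem:rec}
Let $\beta,C_2>0$ and $m\in(0,1]$. Suppose that $0\le\omega_j\le M$ and
\[
 \omega_j\le C_2\Big(m2^{-\beta j}+\sum_{l<j}2^{-\beta(j-l)}\omega_l^2\Big),
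 \qquad j\ge0 .
\]
Suppose also that $C_2\omega_l\le2^{\beta/2}-1$ for $l\ge L$. Then
$\omega_j\le Cm2^{-\beta j}$, where $C=C(\beta,C_2,M,L)$.
\end{lemma}

\begin{proof}
The numbers $x_j=2^{\beta j}\omega_j/m$ satisfy
$x_j\le C_2(1+\sum_{l<j}\omega_lx_l)$. By induction,
$x_j\le C_2\prod_{l<j}(1+C_2\omega_l)$. This first gives
$x_j\le C2^{\beta j/2}$, so that $\omega_j\le C2^{-\beta j/2}$. Hence the
product is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Constants may now depend on all the parameters listed in the theorem. We
measure distance in units of $R$ and time in units of $R^2$, so that $R=1$. Put
\[
 \omega(r)=\sup_{q\in B_r}|v(q)-v(p)|\le c,\qquad r_*=(T-t)^{1/2}.
\]
We must show that $\omega(r)\le Cr^\beta$.

Let $r\le\frac12$, $q\in B_r$ and $s=(t+r^2)\wedge T$. Then
$0\le s-t'\le2r^2$. So (H2) and (H3) give, for $0<\lambda\le1$,
\begin{equation}\label{eq:tail}
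 \PP^q\Big(\sup_{t'\le u\le s}\rho(\hX_u,p)\ge\lambda\Big)
 \le C(r/\lambda)^\delta,\qquad
 \EE^q\int_{t'}^{s\wedge\tau_O}k\,du\le Cr^\gamma .
\end{equation}
In particular, $\kappa(q,s)\le Cr^\beta$.

\smallskip
\emph{Step 1: $\omega(r)\le C_1r^\beta$ for all $r\ge\min(r_*,\frac12)$.}
Only the case $r_*\le r\le\frac12$ needs proof, and then $s=T$. Put
$d(x_1)=\min(1,\rho((T,x_1),p))^\beta$. By (H4),
$|g(x_1)-g(x_2)|\le C(d(x_1)+d(x_2))$ for all $x_1,x_2\in S$. By
\eqref{eq:tail} and $\beta<\delta$, we have $\EE^q[d(X_T)]\le Cr^\beta$ for
$q\in B_r$. So \eqref{eq:m2} gives
\[
 |v(q)-g(x_2)|\le C\big(r^\beta+d(x_2)\big),\qquad q\in B_r,\ x_2\in S .
\]
Apply this at $q$ and at $p$, and average $x_2$ over the law of $X_T$ under
$\PP^p$. This proves Step 1, and with it the theorem when $r_*=0$. From now on,
$r_*>0$.

\smallskip
\emph{Step 2: for each $\eps>0$ there is $r_\eps>0$, depending only on $\eps$
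and the parameters, with $\omega(r_\eps)\le\eps$.}
Choose $\bar r\le\frac12$ with $C_1\bar r^\beta\le\eps$. If $r_*\le\bar r$,
Step 1 gives $\omega(\bar r)\le\eps$. So assume $r_*>\bar r$.

For $r\le\bar r$ and $s=t+r^2$, the strong Markov property gives
$H_rP_s\vp=P_s\vp$ on $B_r$. Hence, by (H1),
\[
 \tv_s(p,q)\le A(\rho(p,q)/r)^\alpha,\qquad q\in B_r .
\]
Given $\iota\in(0,1)$ and $J$, put $\varrho_j=\bar r\iota^{j+1}$ and
$s_j=t+\varrho_j^2$. Splitting according to whether
$\rho(p,\hX_{s_{j+1}})<\iota^{1/2}\varrho_j$, and using (H2), we get
\[
 \EE^p[\tv_{s_j}(p,\hX_{s_{j+1}})]\le A(\iota^{\alpha/2}+\iota^{\delta/2}).
\]
Also $\kappa(q,s_0)\le C\iota^\beta$ for $q\in B_{\varrho_0}$. Now
\eqref{eq:m4} and \eqref{eq:m3} give
$\omega(\iota\varrho_J)\le C(\theta^{J/2}+\iota^{\beta/4})$. This is at most
$\eps$ for large $J$ and small $\iota$.

\smallskip
\emph{Step 3: harmonic replacements.}
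Put $r_0=\min(r_*,\frac12)$, $r_j=2^{-j}r_0$ and $\omega_j=\omega(r_j)$. Define
\[
 \psi=(v-v(p))\one_{B_{r_0}},\qquad u_j=H_{r_j}\psi,\qquad
 \eps_j=\|\psi-u_j\| .
\]
Note that $u_j=\psi$ off $B_{r_j}$ and that $u_0=0$.

Let $q\in B_{r_j}$, let $\xi=\hX_{\tau_{B_{r_j}}}$ be the exit position, and
put $D=\rho(\xi,p)\ge r_j$. Then
\[
 \psi(q)-u_j(q)=v(q)-\EE^q[v(\xi)]
 +\EE^q\big[(v(\xi)-v(p))\one_{\{D\ge r_0\}}\big].
\]
By \eqref{eq:t3}, \eqref{eq:t1} and \eqref{eq:tail},
\[
 |v(q)-\EE^q[v(\xi)]|\le C\,\EE^q|v(\xi)-v(p)|^2+Cr_j^\gamma .
\]
On $\{D\ge r_0\}$, Step 1 gives $|v(\xi)-v(p)|\le C\min(1,D)^\beta$. By
\eqref{eq:tail} and $\beta<\delta$,
\[
 \EE^q\big[\min(1,D)^\beta\one_{\{D\ge r_0\}}\big]\le Cr_0^\beta2^{-\delta j}.
\]
For $0\le l<j$, the event $\{r_{l+1}\le D<r_l\}$ has probability at most
$C2^{-\delta(j-l)}$, and on it $|v(\xi)-v(p)|\le\omega_l$. Altogether,
\begin{equation}\label{eq:err}
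 \eps_j\le C\Big(r_0^\beta\big(2^{-\delta j}+2^{-\gamma j}\big)
 +\sum_{l<j}2^{-\delta(j-l)}\omega_l^2\Big).
\end{equation}

By the strong Markov property, $u_{i+1}-u_i=H_{r_{i+1}}(\psi-u_i)$. Therefore
\[
 \psi=\sum_{i<j}H_{r_{i+1}}(\psi-u_i)+(\psi-u_j).
\]
Apply (H1) to the scalar projections of each term of the sum. This gives
\[
 \omega_j\le C\sum_{i\le j}2^{-\alpha(j-i)}\eps_i .
\]
The assumptions on $\beta$ imply that
$\sum_{i\le j}2^{-\alpha(j-i)}2^{-\lambda i}\le C2^{-\beta j}$ for
$\lambda\in\{\gamma,\delta\}$. Inserting \eqref{eq:err}, we obtain
\[
 \omega_j\le C_2\Big(r_0^\beta2^{-\beta j}
 +\sum_{l<j}2^{-\beta(j-l)}\omega_l^2\Big).
\]
Since $r_l\le2^{-l}$, Step 2 provides the smallness required in Lemma
\ref{lem:rec}, with $L$ depending only on the parameters. Hence
$\omega_j\le Cr_j^\beta$. Together with Step 1, this proves the theorem.
\end{proof}

\section{Additional proofs}\label{sec:add}

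\subsection{Linear equations}
Let $G(p,B)=\EE^p\int_t^T\one_B(\hX_u)\,du$ be the Green kernel. If $X$ is
dominated, then $G(p,\cdot)\ll ds\,\mu_s(dx)$ for all $p$. By the Halmos--Savage
lemma \cite{HS}, there are then points $p_i$ such that
\begin{equation}\label{eq:mu}
 G(p,\cdot)\ll\mu:=\sum_i2^{-i}G(p_i,\cdot)\qquad\text{for all }p\in E .
\end{equation}
The next lemma is a version of the standard representation of additive
martingales; compare \cite{CJPS}.

\begin{lemma}\label{lem:linear}
Assume \textup{(R)}, and let $F$ and $g$ be bounded and Borel. Put
$v=P_Tg+GF$. Then there is $w$ such that $(v,w)$ is a Markovian solution with
data $(F,g)$.
\end{lemma}

\begin{proof}
Fix $p$, and let $M$ be the c\`adl\`ag martingale closed by
$g(X_T)+\int_t^TF\,du$. By the strong Markov property, $M$ and
$v(\hX)+\int_t^\cdot F\,du$ agree at every stopping time. Both are optional, so
they are indistinguishable. By (R), $dM=Z\,d\NN$.

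Let $\{\mathsf e_i\}$ be an orthonormal basis of $\HH$, and put
$\NN^i=\int\mathsf e_i\,d\NN$. Define the Borel functions
\[
 w^i_n(q)=n\,\EE^q\Big[\Big(g(X_T)+\int_{t'}^TF\,du\Big)
 \big(\NN^i_{(t'+1/n)\wedge T}-\NN^i_{t'}\big)\Big].
\]
By the Markov property, under $\PP^p$,
\[
 w^i_n(\hX_u)=\EE_u\Big[n\int_u^{(u+1/n)\wedge T}
 \langle Z_s,\mathsf e_i\rangle\,ds\Big].
\]
The averages converge a.e.\ to $\langle Z_u,\mathsf e_i\rangle$. They are
dominated by the Hardy--Littlewood maximal function of $|Z|$, which is square
integrable. So $w^i_n(\hX_u)\to\langle Z_u,\mathsf e_i\rangle$,
$du\otimes d\PP^p$-a.e. Put $w=\sum_i(\lim_nw^i_n)\mathsf e_i$ where this
defines an element of $\HH^N$, and $w=0$ elsewhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

\emph{Step 1: pointwise convergence.}
Let $v^m_n$ be $v^m$, redefined as a constant in $K_n$ off $O_n^*$. Pass to a
subsequence along which $v^m_n(s,\cdot)$ converges weakly$^*$ in
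$L^\infty(\mu_s)$, for every $n$ and every rational $s\in(0,T)$. For such $s$,
the sequence $P_sv^m_n(p)$ converges whenever $t<s$.

Fix $p\in O_n$ with $t<T$, and let $t<s''<s$. By weak$^*$ compactness and
domination, the set $\{P_s\vp(\hX_{s''}):\|\vp\|\le1\}$ is relatively compact
in $L^2(\PP^p)$. By (R), $\EE_{s'}\to\EE$ strongly as $s'\downarrow t$, and
hence uniformly on this set. Thus
\[
 \sup_{\|\vp\|\le1}\Var^p\big(P_s\vp(\hX_{s'})\big)\to0
 \qquad\text{as }s'\downarrow t .
\]
By assumption (2), and because $\tau_{O_n}>t$, we also have $\kappa(p,s)\to0$
as $s\downarrow t$, uniformly in $m$. Choosing $J$ and then $s_0>\dots>s_J$ in
\eqref{eq:m4}, we find that $e(p,s)\to0$ as $s\downarrow t$, uniformly in $m$.
So \eqref{eq:m1} shows that $\{v^m(p)\}$ is Cauchy. At time $T$ we have
$v^m=g^m\to g$. Let $v$ be the pointwise limit.

\smallskip
\emph{Step 2: convergence along paths.}
Fix $n$ and $p\in O_n$, and drop the index $n$. Put $\tau=T\wedge\tau_O$,
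$Y^m=v^m(\hX)$ and $Z^m=w^m(\hX)$. Write $\Delta Y=Y^m-Y^{m'}$, and similarly
for other quantities. We claim that
\begin{equation}\label{eq:ucp}
 \sup_{\sigma\le\tau}\EE|\Delta Y_\sigma|\to0\qquad\text{as }m,m'\to\infty,
\end{equation}
where $\sigma$ runs over stopping times.

By Step 1, $Y^m_{s\wedge\tau}$ converges in $L^2$ for each $s\in[t,T]$. Let
$\zeta^{m,s}$ be the integrand that represents it by (R). These integrands
converge in $L^2(du\otimes d\PP)$, so $\{|\zeta^{m,s}|^2\}_m$ is uniformly
integrable for each $s$.

Let $\Gamma_0\subset\dots\subset\Gamma_J$ be finite grids in $[t,T]$ that
contain $t$ and $T$, with meshes $\iota_j$. Given $\sigma\le\tau$, let
$\sigma_j$ be the first point of $\Gamma_j$ not smaller than $\sigma$, and put
$\tau_j=\sigma_j\wedge\tau$. The time $\sigma_j$ is $\sF_\sigma$-measurable. So
in Lemma \ref{lem:hole}, applied to $Y^m$,
\[
 \eta_j\le\sum_{s\in\Gamma_j}\EE\int_\sigma^{(\sigma+\iota_{j+1})\wedge T}
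 |\zeta^{m,s}_u|^2\,du .
\]
Given $\eps>0$, choose $J$ with $\theta^J\le\eps$. Choose $\Gamma_0$ so fine
that $\EE\int_\sigma^{\tau_0}k^m\,du\le\eps$. Then choose each $\Gamma_{j+1}$
so fine that $\eta_j\le\eps$. By uniform integrability, these choices can be
made independently of $m$ and $\sigma$. Lemma \ref{lem:hole} and \eqref{eq:t3}
give $\EE|Y^m_\sigma-\EE_\sigma Y^m_{\tau_J}|\le C\eps$. Therefore
\[
 \EE|\Delta Y_\sigma|\le\sum_{s\in\Gamma_J}\EE|\Delta Y_{s\wedge\tau}|+C\eps,
\]
and \eqref{eq:ucp} follows.

\smallskip
\emph{Step 3: convergence of $Z^m$.}
Let $\sigma=\inf\{u:|\Delta Y_u|>\eps\}\wedge\tau$. By \eqref{eq:ucp},
$\PP(\sigma<\tau)\le\EE|\Delta Y_\sigma|/\eps\to0$. By \eqref{eq:t1} and
\eqref{eq:growth}, $\EE\int_t^\tau|f^m|\,du$ is bounded in $m$. It\^o's formula
for $|\Delta Y|^2$ gives
\[
 \EE\int_t^\sigma|\Delta Z|^2\,du\le c\,\EE|\Delta Y_\sigma|
 +2\eps\,\EE\int_t^\tau\big(|f^m|+|f^{m'}|\big)\,du .
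\]
On the remaining interval, \eqref{eq:t1} and assumption (2) give
\[
 \EE\int_\sigma^\tau|Z^m|^2\,du\le\Lambda c^2\,\PP(\sigma<\tau)
 +\EE\Big[\one_{\{\sigma<\tau\}}\int_t^\tau k^m\,du\Big]\to0,
\]
and likewise for $m'$. Since $\eps$ is arbitrary, $\{Z^m\}$ is Cauchy in
$L^2(du\otimes d\PP^p)$ on $[t,\tau]$.

\smallskip
\emph{Step 4: the limit.}
The range of $\hX$ is relatively compact, so almost surely $\tau_{O_n}=\infty$
for large $n$. Hence $\{w^m\}$ is Cauchy in $G(p,\cdot)$-measure for every $p$,
and so in $\mu$-measure. A subsequence converges $\mu$-a.e.\ to a Borel map
$w$. By \eqref{eq:mu}, it converges $G(p,\cdot)$-a.e.\ for every $p$.

On $[t,\tau]$ the pairs $(Y^m,Z^m)$ are admissible, so $Z^m\to w(\hX)$
boundedly, almost everywhere. Thus the generators converge almost everywhere.
They are uniformly integrable by \eqref{eq:growth} and Step 3. So both
integrals in the equation for $Y^m$ converge uniformly in probability on
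$[t,\tau]$, while $Y^m\to v(\hX)$ everywhere. Hence $(v(\hX),w(\hX))$ satisfies
the equation on $[t,T\wedge\tau_{O_n}]$ for all large $n$, and therefore on
$[t,T]$. \qed

\subsection{Proof of Theorem \ref{thm:unique}}
Let $Y=v(\hX)$, and let $(Y',Z')$ be another $K$-valued solution. Given
$\eps\in(0,1)$, choose $\iota\le\eps$ so small that $\Lambda$ times the
supremum in \eqref{eq:U}, plus $\|k\|\iota$, is at most $\eps$.

Suppose that $Y'_s=Y_s$, and let $u$ range over $[(s-\iota)\vee t,s]$. Apply
\eqref{eq:t1} with $a=Y_u$ to both solutions. By the Markov property,
\[
 \EE_u\int_u^s|Z|^2\le\eps,\qquad \EE_u\int_u^s|Z'|^2\le\eps .
\]
Let $\Delta$ denote differences between the two solutions. Let $A_1$, $A_2^2$
and $A_3$ be the suprema over $u$ of the $L^\infty$-norms of
\[
 \Delta Y_u,\qquad\EE_u\int_u^s|\Delta Z|^2,\qquad\EE_u\int_u^s|\Delta f|,
\]
respectively. All three are finite. The equation gives $A_1\le A_3$, and
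It\^o's formula gives $A_2^2\le2A_1A_3$. By the Lipschitz condition and the
Cauchy--Schwarz inequality,
\[
 A_3\le CL\sqrt\eps\,(A_1+A_2)\le C'L\sqrt\eps\,A_3,
\]
with absolute constants $C$ and $C'$. For small $\eps$ this forces $A_3=0$, so
the solutions agree on $[(s-\iota)\vee t,s]$. Start from $s=T$ and repeat
finitely many times. \qed

\subsection{Proof of Theorem \ref{thm:suff}}
Put $g^m=g\one_{\{|g|\le m\}}$ and $f^m=\chi_mf$, where
$\chi_m=\min(1,m/|f|)$. These data converge as required in Theorem
\ref{thm:exist}.

\smallskip
\emph{Step 1: the truncated systems.}
Let $\mathcal B=\{F\in L^2(\mu;\R^N):|F|\le m\}$. This set is convex, and it is
compact and metrizable in the weak topology. For $F\in\mathcal B$, let
$(v_F,w_F)$ be the solution with data $(F,g^m)$ from Lemma \ref{lem:linear}.
By admissibility, the jump part of $w_F$ is bounded by $2m(1+T)$, $\mu$-a.e.
Define $\Psi:\mathcal B\to\mathcal B$ by $\Psi(F)=f^m(\cdot,v_F,w_F)$.

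Suppose that $F_j\to F$ weakly. By \eqref{eq:mu}, $v_{F_j}\to v_F$ pointwise.
By It\^o's formula,
\[
 \int|w_{F_j}-w_F|^2\,dG(p,\cdot)\le4m\int|v_{F_j}-v_F|\,dG(p,\cdot)\to0 .
\]
So $w_{F_j}\to w_F$ in $\mu$-measure, and then $\Psi(F_j)\to\Psi(F)$ in
$\mu$-measure. Thus $\Psi$ is weakly continuous, and it has a fixed point by
the Schauder--Tychonoff theorem. By \eqref{eq:mu}, the fixed point gives a
bounded Markovian solution $(v^m,w^m)$ with data $(f^m,g^m)$.

\smallskip
\emph{Step 2: uniform bounds.}
Convexity gives $\sQ\phi\ge0$, so the inequality in (1) also holds for $f^m$.
Hence $\exp(\int_t^ul)\,\phi(v^m(\hX_u))$ is a bounded submartingale, and
\[
 \phi(v^m(p))\le e^{\int_0^Tl}\big(\EE^p[\phi(g(X_T))]+\phi(0)\big).
\]
So $v^m(O_n^*)$ lies in a ball $K_n$ that does not depend on $m$.

\smallskip
\emph{Step 3: uniform Lyapunov functions.}
Take $h_a$, $\Lambda$ and $k$ from (2), for $O_n$ and $K_n$. Put
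$\eps=1/(2c\Lambda)$ and $\tilde h_a=h_a+\eps|y-a|^2$. Since $\sQ h_a\ge0$, for
admissible pairs we have
\[
 \sQ\tilde h_a-D\tilde h_a\,f^m\ge\chi_m(|z|^2-k)+\eps|z|^2
 -2\eps c\Lambda\chi_m(|z|^2+k)\ge\eps|z|^2-2k .
\]
So $f^m\in\Ly(O_n,K_n,1+\Lambda/\eps,2k/\eps)$ for every $m$, and Theorem
\ref{thm:exist} applies. \qed

\subsection{Proof of Proposition \ref{pro:counter}}
Write $\mathcal L=\partial_t+\frac12\partial_x^2$ and $\xi=x+t$, for
$(t,x)\in\R^2$. Identify $\R^3$ with $\mathbb C\times\R$, writing $y=(y',y^3)$.
The function $e^{\xi+i\sqrt3(x-t)}$ is annihilated by $\mathcal L$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.
Let $\mathsf j\ge0$ be smooth and positive exactly on $(-1,2)$. Let $\Phi$
solve $\frac12\Phi''+\Phi'=\mathsf j$, with $\Phi=0$ on $(-\infty,-1]$. Then
\[
 \Phi'(\xi)=2\int_{-\infty}^\xi e^{-2(\xi-r)}\,\mathsf j(r)\,dr .
\]
So $\Phi$ is bounded, $\Phi'>0$ on $(-1,\infty)$, and $\Phi'$ decays
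exponentially at $+\infty$. With a constant $b$ to be chosen, put
\[
 U=\chi(\xi)\,e^{\xi+i\sqrt3(x-t)},\qquad u=(U,\ b+\Phi(\xi)).
\]
Then $\mathcal Lu=(\mathcal LU,\mathsf j(\xi))$, and $\mathcal LU$ is bounded
and vanishes unless $0\le\xi\le1$. We have $|U_x|=2e^\xi$ for $\xi\le0$, and
$\Phi'>0$ for $\xi>-1$. So $|u_x|$ is bounded away from zero on the strip
$-1\le\xi\le2$, outside of which $\mathcal Lu=0$.

Hence $F=(F',F^3)=-\mathcal Lu/|u_x|^2$ is smooth and bounded, and it does not
depend on $b$. Moreover $F^3\le0$, and $|F'|\le C_0|F^3|$ because $\mathsf j$
is bounded away from zero on $[0,1]$. Put
\[
 \psi(y)=\min\big(1,(y^3-C_0|y'|)^+\big),\qquad b=1+C_0\|U\| .
\]
Then $\psi(u)=1$, and $\psi(y)\,y\cdot F\le0$ for all $y$. Define
\[
 v^m(t,x)=u\big(m^2(t-\tfrac T2),mx\big),\qquad
 f^m(t,x,y,z)=\psi(y)\,F\big(m^2(t-\tfrac T2),mx\big)\,|z|^2 .
\]
We have $\mathcal Lv^m=-f^m(t,x,v^m,v^m_x)$, so $(v^m,v^m_x)$ is a Markovian
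solution. Property (1) holds because $y\cdot f^m\le0$.

At time $T$ and for $|x|\le n$, we have $\xi\ge m^2T/2-mn$. So $g^m$ converges
to a constant in $C^1([-n,n])$, which gives (2). Finally,
$v^m(T/2,x)=u(0,mx)$ and $u(0,\cdot)$ is not constant, which gives (3). \qed

\subsection{Proofs for the examples}

\subsubsection{Proof of Proposition \ref{pro:hor}}
Constants may now also depend on $N$, $T$, $\|k\|$ and the vector fields. We
have $\kappa(q,s)\le C(s-t')$. For $t'\le s'\le s$ and $s>t'$,
\begin{equation}\label{eq:mix}
 \Var^q\big(P_s\vp(\hX_{s'})\big)\le C\,\frac{s'-t'}{s-t'}\,\|\vp\|^2 .
\end{equation}
If $s'-t'\le(s-t')/2$, this follows from It\^o's formula and the first bound in
\eqref{eq:KS}. Otherwise it is trivial.

Fix $p$ with $t<T$. Put $r_j=2^{-j-1}(T-t)$ and
\[
 \omega_j^2=\sup\{e(q,t'+r_j):\ t'\le t+r_j\}.
\]
These numbers are bounded, by \eqref{eq:t1}. Apply \eqref{eq:m4} at $q$ with
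the times $t'+r_{(j+1)L'}$, $0\le j\le J$, and use \eqref{eq:mix}. This gives
$\omega_n^2\le C(\theta^J+2^{-L'})$ for $n\ge(J+1)L'$. So $\omega_n\to0$,
uniformly in $p$ and $v$.

Now let $t'\le t+r_n$, and put $s_j=t'+r_j$ for $j\le n$. For $j<n$, let
$\psi_j$ be the restriction of $v-P_{s_j}v$ to time $s_{j+1}$. Since
$s_{j+1}\le t+r_j$, inequality \eqref{eq:m1} gives
$\|\psi_j\|\le C(\omega_j^2+r_j)$. Moreover,
\[
 v(\hX_{s_n})=P_{s_0}v(\hX_{s_n})+\sum_{j<n}P_{s_{j+1}}\psi_j(\hX_{s_n}).
\]
Take standard deviations under $\PP^q$, and use \eqref{eq:t2} and
\eqref{eq:mix}. We obtain
\[
 \omega_n\le C_2\Big(2^{-n/2}+\sum_{j<n}2^{-(n-j)/2}\omega_j^2\Big).
\]
Lemma \ref{lem:rec} gives $\omega_n^2\le C2^{-n}$. Hence
$e(p,s)\le C(s-t)/(T-t)$ for all $s\in[t,T]$.

Let $q$ and $D$ be as in the proposition, and put $r=D^{2/(\ell+1)}\ge D^2$. If
$t'+r>T$, then $T-t\le2r$ and the asserted bound is trivial. Otherwise take
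$s=t'+r$. The second bound in \eqref{eq:KS} and
$\EE^p|X_{t'}-x|\le C(t'-t)^{1/2}$ give
$\tv_s(p,q)\le CDr^{-\ell/2}=Cr^{1/2}$. So \eqref{eq:m3} gives
\[
 |v(q)-v(p)|\le C(T-t)^{-1/2}r^{1/2},
\]
which is the first claim.

If $g=v(T,\cdot)$ is H\"older continuous with exponent $\beta\le1$, then
\eqref{eq:m2} gives $|v(p)-g(x)|\le C(T-t)^{\beta/2}$. Hence
$|v(q)-v(p)|\le C((T-t)^{\beta/2}+D^\beta)$. Use this bound when
$T-t\le D^{1/(\ell+1)}$, and the first claim otherwise. In both cases
$|v(q)-v(p)|\le CD^{\beta/(2\ell+2)}$. \qed

\subsubsection{Proof of Proposition \ref{pro:AB}}
Take $O_n=E$. Condition (1) of Theorem \ref{thm:suff} holds with
$\phi=\sum_ie^{b_i^\top y}$.

Let $K$ be a closed ball. For admissible pairs we have
$b_i^\top f\le l+C|z|^2$ for all $i$. Since the $b_i$ positively span $\R^N$,
this gives \eqref{eq:growth} with constant $k$. Choose $\lambda_i>0$ with
$\sum_i\lambda_ib_i=0$, and put
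\[
 h_a(y)=\sum_i\lambda_i\big(e^{2b_i^\top(y-a)}-1\big).
\]
This function is convex and vanishes at $a$ together with its gradient. So
$0\le h_a\le C|y-a|^2$ on $K$. For admissible pairs,
\[
 \sQ h_a-Dh_a\,f\ge\sum_i\lambda_ie^{2b_i^\top(y-a)}
 \Big(|b_i^\top z^c|^2+\int\big(e^{b_i^\top z^d}-1\big)^2d\nu-2l\Big)
 \ge C^{-1}|z|^2-C,
\]
because the $b_i$ span $\R^N$ and $|z^d|\le c$. A multiple of $h_a$ therefore
satisfies \eqref{eq:lyap} with constant $k$. Now apply Theorems \ref{thm:suff}
and \ref{thm:equi}. \qed

\end{document}
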